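\documentclass{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\vr}{\bar v}
\newcommand{\wb}{\bar w}
\newcommand{\Fs}{F^\sharp}
\newcommand{\cnt}{\mathsf{n}}
\newcommand{\indic}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title[Mean-field 2d integrate-and-fire neurons without delay]{Existence, uniqueness and non-uniqueness for the mean-field limit of two-dimensional integrate-and-fire neurons without delay}
\author{Claude}
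\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the McKean--Vlasov equation for a large excitatory network of two-dimensional integrate-and-fire neurons with explosive drift $F$ and spiking rate $\lambda$. Veltz proved that it is well posed when spikes are transmitted with a positive delay, and asked whether the delay can be removed. We show that, without delay and for any connection strength, global solutions exist for all admissible initial laws if and only if $\int^\infty\lambda/(F+\lambda)=\infty$. They are unique when $\lambda\geq F'-C$ and $\lambda'\leq C(1+\lambda)$, and the constant $1$ in front of $F'$ cannot be lowered. Under the hypotheses of Veltz, a solution always exists, but there can be two solutions with continuous firing rates. This cannot happen when the initial potential is bounded from above. We also derive the equation from the finite network, and we find an invariant distribution for every external current and every connection strength.
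\end{abstract}

\maketitle

\section{Introduction}

This paper is about the mean-field equation for the spiking network of Aymard, Campillo and Veltz \cite{ACV} when spikes are transmitted instantaneously. Veltz \cite{Vel} solved this equation in the presence of a delay and left the case without delay as an open question. We look for conditions which can be read directly from the drift and from the rate function.

\subsection{Description of the model}

Fix $I,\vr\in\R$, $\wb\geq0$, a connection strength $J>0$ and a delay $D\geq0$. The network has $N$ neurons. The state $X^{i,N}=(V^{i,N},W^{i,N})$ of neuron $i$ is made of a potential and an adaptation variable. In the absence of spikes, it solves
\begin{equation}\label{eq:ode}
\dot v=F(v)-w+I,\qquad \dot w=v-w .
\end{equation}
Neuron $i$ spikes at rate $\lambda(V^{i,N}_t)$. Its state then undergoes the reset $(v,w)\mapsto(\vr,w+\wb)$ and, $D$ units of time later, every other potential is raised by $J/N$. The initial states $X_0^i$ are independent with law $\mu_0$. As in \cite{Vel}, neuron $i$ also emits spikes at the constant rate $\lambda(V^i_0)$ during $[-D,0)$, which only affect the other neurons.

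The candidate limit as $N\to\infty$ is the process $X=(V,W)$ solving
\begin{equation}\label{eq:MKV}\tag{MKV}
\begin{aligned}
V_t&=V_0+\int_0^t\big[F(V_u)-W_u+I+J\,\E\lambda(V_{u-D})\big]du+\int_{[0,t]\times\R_+}(\vr-V_{u-})\indic_{\{z\leq\lambda(V_{u-})\}}\mathbf N(du,dz),\\
W_t&=W_0+\int_0^t(V_u-W_u)\,du+\int_{[0,t]\times\R_+}\wb\,\indic_{\{z\leq\lambda(V_{u-})\}}\mathbf N(du,dz),
\end{aligned}
\end{equation}
with $V_u=V_0$ for $u\leq0$. Here $X_0$ has law $\mu_0$ and $\mathbf N$ is an independent Poisson measure of intensity $du\,dz$. By the \emph{classical models} we mean
\[
F(v)=v(v-a)\ \text{ (Izhikevich \cite{Izh})},\qquad F(v)=e^v-av,\ a\geq3\ \text{ (AdEx \cite{BG})},\qquad F(v)=v^4+2av\ \text{ (quartic \cite{TB})}.
\]

\subsection{Mathematical background}

For scalar neurons with random spiking and a non-explosive drift, the mean-field equation without delay is well understood \cite{DGLP,FL,RT,CTV}. In particular, Fournier and L\"ocherbach \cite{FL} prove existence for general rates, and uniqueness for unbounded initial data when the rate is convex with bounded logarithmic derivative, among other conditions. A two-dimensional model with Lipschitz drift and bounded rate is treated in \cite{CLS}. When spikes are instead triggered by a fixed threshold, instantaneous excitation can make the firing rate blow up \cite{CCP,DIRT}. Perthame, Rieutord and Salort \cite{PRS} recently showed that this does not happen for a scalar diffusion with superlinear drift which is reset when it reaches $+\infty$. Their Fokker--Planck equation is globally well posed, and has a stationary state, for every connection strength. Their proof is based on entropy estimates for the parabolic equation, and their model has no adaptation variable.

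For \eqref{eq:MKV} itself, the closest work is \cite{Vel}. It proves existence and uniqueness for $D>0$ by solving a linear equation on successive intervals of length $D$, and it obtains an invariant distribution for small $J$ when \eqref{eq:ode} has no equilibrium. The convergence of the network is not proved there.

\subsection{Goal of the paper}

Two things may go wrong when $D=0$. The first one is a blow-up of the activity. We rule it out with a pathwise bound on the number of spikes, which is an analogue of the a priori estimates of \cite{FL} and of the $L^1$ estimate of \cite{PRS}. Existence and the mean-field limit then follow by compactness. The argument is pathwise in the spirit of \cite{Tan}, and works with cumulated spike counts as in \cite{DIRT}.

The second one is a loss of uniqueness. Near the right branch of the curve $w=F(v)+I$, a perturbation of the potential grows at rate $F'(v)$, while spikes erase it at rate $\lambda(v)$. We show that this competition decides uniqueness. If $\lambda\geq F'$, we couple two solutions through the same Poisson measure, as in \cite{FL,RT}, and reach an Osgood inequality (see \cite{Ern} for another use of Osgood's lemma for such equations). If $\lambda\leq\theta F'$ with $\theta<1$, we place small groups of neurons along this branch, so that each group amplifies the perturbation produced by the previous one.

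\subsection{Plan of the paper}

Sections~\ref{sec:not} and~\ref{sec:main} contain the assumptions and the results. Sections~\ref{sec:flow} and~\ref{sec:lin} study a single neuron with a prescribed input. Existence and the mean-field limit are proved in section~\ref{sec:exist}, uniqueness in section~\ref{sec:uniq} and non-uniqueness in section~\ref{sec:nonuniq}. Section~\ref{sec:inv} deals with invariant distributions, and section~\ref{sec:app} with examples and remaining questions.

\section{Notations and assumptions}\label{sec:not}

Assumptions~\ref{as:F} and~\ref{as:lambda} are in force in the whole paper. The letter $C$ denotes finite constants which may change from line to line.

\subsection{Deterministic part}

\begin{assumption}\label{as:F}
$F$ is $C^1$, convex and bounded from below, and $F(v)/v\to\infty$ as $v\to+\infty$.
\end{assumption}

\begin{definition}[Domain]
A domain is a non-empty closed set $\CP\subset\R\times[w^*,\infty)$, for some $w^*\in\R$, which is stable under the forward flow of \eqref{eq:ode}, under the reset, and under the translations $(v,w)\mapsto(v+h,w)$, $h\geq0$.
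\end{definition}

The state space of \cite{Vel} is the region above a separatrix. Its closure is a domain when the separatrix is low enough, because it is flow invariant and is the epigraph of a non-increasing function equal to $w^*$ on $[w^*,\infty)$. Explicit domains exist as soon as
\begin{equation}\label{eq:left}
\inf_{v\leq0}\big(F(v)+3v\big)>-\infty,
\end{equation}
which holds for the classical models and under the condition $\lim_{-\infty}F'<-3$ of \cite{Vel}. Indeed, let
\[
\CP_m:=\{(v,w): w\geq-m,\ v+w\geq-2m\}
\]
with $m\geq|\vr|$ large. On the horizontal side, $\dot w=v+m\geq0$. On the other side, $v\leq-m$ and $\dot v+\dot w=F(v)+3v+I+4m>0$. Hence $\CP_m$ is a domain. Every compact set lies in some $\CP_m$.

\subsection{Stochastic part}

\begin{assumption}\label{as:lambda}
$\lambda$ is continuous, positive and non-decreasing.
\end{assumption}

The next assumption turns out to be the criterion for existence.

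\begin{assumption}\label{as:E}
$\displaystyle\int^{\infty}\frac{\lambda}{F+\lambda}=\infty$.
\end{assumption}

The following two are used for uniqueness.

\begin{assumption}\label{as:L}
$\lambda$ is locally Lipschitz and $\lambda'\leq C(1+\lambda)$ almost everywhere.
\end{assumption}

\begin{assumption}\label{as:S}
$F'\leq\lambda+C$ on $\R$.
\end{assumption}

The last one gathers the hypotheses of \cite{Vel}, except that the condition $F(v)\geq cv^{2+\eps}$ made there is weakened to $\int^\infty v/F<\infty$.

\begin{assumption}\label{as:V}
$\int^\infty v/F<\infty$, $\int^\infty\lambda/F=\infty$ and $\lambda$ is $C^1$. For all $\alpha\geq0$ and all large $v_1$,
\begin{align}
&\sup_{v\in\R}\ \big[\lambda'(v)(F(v)+\alpha)-\lambda(v)^2\big]<\infty,\label{eq:V1}\\
&\sup_{v\geq v_1}\ \lambda(v)^2\exp\Big(-\int_{v_1}^v\frac{\lambda}{F+\alpha}\Big)<\infty.\label{eq:V2}
\end{align}
\end{assumption}

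Each of assumptions~\ref{as:S} and~\ref{as:V} implies assumption~\ref{as:E}. For the classical models, assumption~\ref{as:E} is equivalent to $\int^\infty\lambda/F=\infty$. See lemma~\ref{lem:impl}.

\begin{definition}
The law $\mu_0$ is admissible if it is carried by a domain and if, in the case $D>0$, $\mu_0(\lambda)<\infty$. A solution of \eqref{eq:MKV} is a c\`adl\`ag $\R^2$-valued process on $[0,\infty)$, adapted to the filtration of $(X_0,\mathbf N)$, whose firing rate $r(t):=\E\lambda(V_t)$ is locally integrable and which satisfies \eqref{eq:MKV} almost surely.
\end{definition}

\section{Main results}\label{sec:main}

We begin with existence.

\begin{theorem}\label{th:exist}
Let $J>0$.
\begin{enumerate}
\item Under assumption~\ref{as:E}, \eqref{eq:MKV} has a solution for every $D\geq0$ and every admissible $\mu_0$. This solution is unique if $D>0$.
\item If assumption~\ref{as:E} fails and $D=0$, there is $v_0$ such that \eqref{eq:MKV} has no solution with $\mu_0=\delta_x$ when $x_1\geq v_0$ and $x_2\leq x_1$.
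\end{enumerate}
\end{theorem}

For $D>0$, this removes \eqref{eq:V1}, \eqref{eq:V2} and the superquadratic growth of $F$ from the existence and uniqueness statement of \cite{Vel}. In particular, the Izhikevich model is now allowed. For $D=0$, no moment of $\mu_0$ is needed.

\begin{theorem}\label{th:uniq}
Let $D=0$ and $J>0$, and let $\mu_0$ be admissible.
\begin{enumerate}
\item Under assumptions~\ref{as:L} and~\ref{as:S}, \eqref{eq:MKV} has exactly one solution.
\item Under assumption~\ref{as:V}, if $V_0$ is bounded from above, there is at most one solution with a locally bounded firing rate.
\item Under assumptions~\ref{as:L} and~\ref{as:V}, if $\mu_0(\lambda)<\infty$, every solution has a continuous firing rate. Hence there is exactly one solution if $V_0$ is bounded from above.
\end{enumerate}
\end{theorem}

One would like to remove assumption~\ref{as:S} from (i), or the bound on $V_0$ from (ii). Neither is possible.

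\begin{theorem}\label{th:nonuniq}
Let $D=0$ and $J>0$.
\begin{enumerate}
\item Let $F$ be a classical model and $\lambda(v)=c\,F'(v\vee v_1)$, where $c>0$, $v_1\geq\vr+1$ and $F'(v_1)>0$. Then \eqref{eq:MKV} has a unique solution for every admissible $\mu_0$ if and only if $c\geq1$. For $c<1$, uniqueness fails for some $\mu_0$ with $\mu_0(\lambda)<\infty$.
\item There are $F$, $\lambda$ and $\mu_0$ which satisfy assumption~\ref{as:L} and all the hypotheses of the well-posedness theorem of \cite{Vel} other than $D>0$, and for which \eqref{eq:MKV} has two solutions with different, continuous firing rates.
\end{enumerate}
\end{theorem}

This answers the question of \cite{Vel}: under the hypotheses made there, existence survives at $D=0$ and uniqueness, in general, does not. We next justify the equation.

\begin{theorem}\label{th:chaos}
Grant assumption~\ref{as:E}. Let $D\geq0$ and let $\mu_0$ be admissible. The network is defined for all times. Consider $\frac1N\sum_i\delta_{X^{i,N}}$ as a probability measure on the Skorokhod space. Its distance to the set of laws of solutions of \eqref{eq:MKV}, for any metric of weak convergence, tends to $0$ in probability. In particular, propagation of chaos holds whenever the solution is unique.
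\end{theorem}

Finally, the same estimates remove the restrictions on $I$ and $J$ in the result of \cite{Vel} on invariant distributions, as well as the integrability condition along the nullcline assumed there.

\begin{theorem}\label{th:inv}
Assume \eqref{eq:left} and $\int^\infty\lambda/F=\infty$. Assume also that $\int^\infty v/F<\infty$ or that $v\leq C(1+\lambda(v))$ on $\R$. Then \eqref{eq:MKV} has a stationary solution for all $I\in\R$, $J>0$ and $D\geq0$.
\end{theorem}

\section{Preliminary results on the flow with an input}\label{sec:flow}

Fix a domain $\CP$. Choose $c_0\geq0$ such that $\Fs:=F+c_0$ satisfies $\Fs\geq1$ and $F(v)-w+I\leq\Fs(v)$ on $\CP$.

An \emph{input} is a non-decreasing right-continuous function $K:\R_+\to\R_+$, and $\CK$ is the set of inputs. We write $K^k\to K$ if $K^k_t\to K_t$ at every continuity point $t>0$ of $K$. The \emph{free trajectory} from $x\in\CP$ at time $s$ is the maximal solution, defined on $[s,t_\infty)$, of
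\[
v_t=x_1+\int_s^t(F(v_u)-w_u+I)\,du+K_t-K_s,\qquad w_t=x_2+\int_s^t(v_u-w_u)\,du .
\]
We set $\Lambda_t:=\int_s^t\lambda(v_u)du$. The pair $(v-K,w)$ solves a differential equation whose right-hand side is measurable in time and locally Lipschitz in space. By Gronwall's lemma and dominated convergence, this pair depends continuously on $s$, on its initial value and on $K$, locally uniformly before $t_\infty$. For $L>\vr$ and $\bar\kappa\geq0$, we define
\[
B_L:=\max_{[\vr,L]}\Fs,\qquad \psi(v):=\int_{\vr}^v\min\Big(1,\frac{\lambda}{\Fs}\Big),\qquad \Psi(v):=\int_{\vr}^v\frac{\lambda}{\Fs+\bar\kappa}.
\]

\begin{lemma}\label{lem:flow}
The free trajectory stays in $\CP$, and the following holds for $s\leq t<t_\infty$.
\begin{enumerate}
\item $\psi(v_t)-\psi(x_1)\leq\Lambda_t+K_t-K_s$.
\item If $K$ is $\bar\kappa$-Lipschitz, then $\Psi(v_t)-\Psi(x_1)\leq\Lambda_t$.
\item If $x_1\geq\vr$ and $x_1+B_L(t-s)+K_t-K_s<L$, then $v<L$ on $[s,t]$.
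\end{enumerate}
If $t_\infty<\infty$, then $v$ is unbounded from above. In that case $\Lambda_t\to\infty$ as $t\uparrow t_\infty$, provided that assumption~\ref{as:E} holds, or that $K$ is Lipschitz and $\int^\infty\lambda/F=\infty$.
\end{lemma}

\begin{proof}
The trajectory stays in $\CP$ when $K$ is a step function, by the definition of a domain. The general case follows by approximation, since $\CP$ is closed. Hence $dv\leq\Fs(v)dt+dK$, which gives (ii). If $\phi$ is $C^1$ with $0\leq\phi'\leq1$, it also gives
\[
\phi(v_t)-\phi(x_1)\leq\int_s^t\phi'(v_u)\Fs(v_u)\,du+K_t-K_s .
\]
The choice $\phi=\psi$ is (i). For (iii), take $\phi'$ supported in $[\vr,L]$ with integral close to $L-\vr$.

If $v$ is bounded from above on a bounded interval, then so is $w$. Since $F$ is bounded from below, $v$ is then bounded from below, and the solution can be continued. The last claim follows from (i) and (ii), because $\psi(\infty)=\infty$ in the first case and $\Psi(\infty)=\infty$ in the second.
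\end{proof}

\section{Study of the linearised process}\label{sec:lin}

In this section, either assumption~\ref{as:E} holds, or $\int^\infty\lambda/F=\infty$ and all inputs are Lipschitz.

The \emph{linearised process} with input $K$ solves \eqref{eq:MKV} with $K_t$ in place of $J\int_0^t\E\lambda(V_{u-D})du$. If $K_0>0$, it starts from $X_0+(K_0,0)$. It follows a free trajectory until the first atom of $\mathbf N$ under the graph of $\lambda(v)$, is reset, and starts again. By lemma~\ref{lem:flow}, this atom comes before any explosion. The process is thus pathwise unique, and lemma~\ref{lem:count} shows that its spikes do not accumulate.

Given the past, the next spike occurs after time $t$ with probability $e^{-\Lambda_t}$. We therefore obtain a process with the same law from a sequence $e=(e_n)_{n\geq1}$ of independent standard exponential \emph{clocks}: the $n$-th spike time $T_n\in(0,\infty]$ is the time at which $\Lambda$, restarted at $T_{n-1}$, reaches $e_n$ (with $T_0=0$). The trajectory is then a deterministic function of $(K,x,e)$, where $x=X_0$. Since $\Lambda$ is continuous and strictly increasing, the law of $T_n$ has no atom in $\R_+$. Let $\cnt_t$ be the number of spikes in $[0,t]$. The compensation formula gives
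\[
M^K_t:=\E\,\cnt_t=\int_0^t\E\lambda(V_u)\,du .
\]

\subsection{A pathwise bound on the number of spikes}

Set $Z(e):=1+\sup_{n\geq1}\big(n-1-2\sum_{j=2}^ne_j\wedge1\big)$. The steps $1-2(e_j\wedge1)$ are bounded and have negative mean, so $\E Z<\infty$ by Hoeffding's inequality.

\begin{lemma}\label{lem:count}
For every $\eps>0$, there is $C_\eps$ such that, for all $K$, $x\in\CP$, $e$ and $t\geq0$,
\[
\cnt_t\leq Z(e)+C_\eps t+\eps K_t .
\]
\end{lemma}

\begin{proof}
Let $A=2/\eps$ and $L=\vr+A+1$. For $j\geq2$ with $T_j<\infty$, put $s_j=T_j-T_{j-1}$ and $k_j=K_{T_j}-K_{T_{j-1}}$. If $k_j\leq A$ and $B_Ls_j<1$, the potential stays below $L$ between these two spikes by lemma~\ref{lem:flow}(iii), so $e_j\leq\lambda(L)s_j$. Hence, in all cases,
\[
e_j\wedge1\leq\max(B_L,\lambda(L))\,s_j+k_j/A .
\]
If $T_n\leq t$, summing over $2\leq j\leq n$ gives $n\leq Z(e)+2\max(B_L,\lambda(L))t+2K_t/A$.
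\end{proof}

It follows that $M^K$ is finite and absolutely continuous. The solutions of \eqref{eq:MKV} are therefore exactly the linearised processes whose input satisfies
\begin{equation}\label{eq:FP}
K_t=J\mu_0(\lambda)\,(t\wedge D)+JM^K_{(t-D)_+},\qquad t\geq0,
\end{equation}
where the first term is omitted if $D=0$.

\subsection{Continuity with respect to the input}

\begin{lemma}\label{lem:cont}
Let $K^k\to K$, $x^k\to x$ in $\CP$, and $e^k_n\to e_n>0$ for each $n$. Assume that $Z(e)<\infty$ and that $K$ is continuous at the spike times of $(K,x,e)$. Then $T^k_n\to T_n$ for each $n$. If $t>0$ is neither a spike time nor a discontinuity point of $K$, then $\cnt^k_t\to\cnt_t$ and $X^k_t\to X_t$. If $K$ is continuous and $K_0=0$, then $X^k\to X$ in the Skorokhod space.
\end{lemma}

\begin{proof}
We argue by induction on the spikes. Suppose that the starting times of the $n$-th free trajectories converge to $T_{n-1}<\infty$, and that the starting values of $(v-K,w)$ converge. This holds for $n=1$. Then $(v^k-K^k,w^k)$ and $\Lambda^k$ converge locally uniformly before $t_\infty$. The function $\Lambda$ is strictly increasing, and either it crosses $e_n$ before $t_\infty$ or $T_n=t_\infty=\infty$. Thus $T^k_n\to T_n$. If $T_n<\infty$, the values of $w^k$ at $T^k_n$ converge. Moreover $K^k(T_n^k)\to K(T_n)$, since the inputs are monotone and $K$ is continuous at $T_n$. This completes the induction.

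As $T_n\to\infty$, the statements at time $t$ follow. In the last case, $K^k\to K$ locally uniformly. The piecewise linear time changes which match the spike times then give the Skorokhod convergence.
\end{proof}

For given $K$ and $t$, the conditions on $e$ in this lemma hold almost surely, because $K$ has countably many discontinuities.

\section{Existence for the nonlinear process}\label{sec:exist}

\subsection{Limit of the network}

\begin{proof}[Proof of theorems~\ref{th:exist}(i) and~\ref{th:chaos}]
\textbf{Step 1.} We build all the networks from one i.i.d.\ sequence $(X_0^j,e^j,H^j)$. Here $e^j$ are the clocks of neuron $j$, and $H^j_t$ is the number of its spikes in $[-D,(t-D)\wedge0)$. Thus $\E H^j_t=\mu_0(\lambda)(t\wedge D)$, and $H^j=0$ if $D=0$. Define
\[
K^N_t:=\frac JN\sum_{j=1}^N\big(H^j_t+\cnt^{j}_{(t-D)_+}\big).
\]
Neuron $i$ is the linearised process whose input $K^{i,N}$ is the same sum without its $i$-th term. The network is constructed from one spike, or arrival of a spike, to the next. Ties have probability zero, and no potential explodes between two events by lemma~\ref{lem:flow}. Lemma~\ref{lem:count} with $\eps=1/(2J)$ shows that, as long as finitely many spikes have occurred,
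\begin{equation}\label{eq:KN}
K^N_t\leq\frac{2J}N\sum_{j=1}^N\big(H^j_D+Z(e^j)\big)+2JC_\eps t .
\end{equation}
Hence spikes do not accumulate.

\textbf{Step 2.} Let $Q$ be the law of $\xi^j:=(X_0^j,e^j)$ on $\CP\times(0,\infty)^{\mathbb N}$. By the law of large numbers, the following holds almost surely:
\begin{itemize}
\item $Q^N:=\frac1N\sum_{j\leq N}\delta_{\xi^j}$ converges weakly to $Q$, and $Z$ is uniformly integrable under $(Q^N)_N$;
\item $\frac1N\sum_{j\leq N}H^j_t\to\E H^1_t$ for all $t$;
\item $\frac1N\max_{j\leq N}(H^j_D+Z(e^j))\to0$.
\end{itemize}
Fix such a realisation. By \eqref{eq:KN} and Helly's theorem, every subsequence has a further subsequence along which $K^N\to K$ for some $K\in\CK$. By lemma~\ref{lem:count}, $\max_i|K^{i,N}-K^N|\to0$ locally uniformly.

\textbf{Step 3.} By Skorokhod's representation theorem, an auxiliary probability space carries indices $i_N$, uniform on $\{1,\dots,N\}$, such that $\xi^{i_N}$ converges almost surely to a variable $\xi$ of law $Q$. We apply lemma~\ref{lem:cont} to $(K^{i_N,N},\xi^{i_N})\to(K,\xi)$. The spike counts are uniformly integrable by lemma~\ref{lem:count}. Therefore $\frac1N\sum_j\cnt^j_t\to M^K_t$ at $t=0$ and at every continuity point of $K$. So \eqref{eq:FP} holds outside a countable set, and then everywhere by right-continuity.

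We have found a solution of \eqref{eq:MKV}. Its input $K$ is continuous and $K_0=0$. By the last part of lemma~\ref{lem:cont}, the empirical measure of the trajectories converges to its law along the subsequence. This proves theorem~\ref{th:chaos}.

Finally, let $D>0$. Then \eqref{eq:FP} determines $K$ on $[0,D]$, and determines $K$ on $[0,(k+1)D]$ from its values on $[0,kD]$. This gives uniqueness, as in \cite{Vel}.
\end{proof}

\subsection{Necessity of the integral condition}

Let $G(v):=F(v)-v+I$. Along a free trajectory with an absolutely continuous input,
\begin{equation}\label{eq:vu}
\dot v=G(v)+(v-w)+\dot K,\qquad \frac{d}{dt}(v-w)=G(v)+\dot K .
\end{equation}
If $G>0$ on $[L,\infty)$, the region $\{v\geq L,\ w\leq v\}$ is therefore invariant, and $\dot v\geq G(v)+\dot K$ there.

\begin{proof}[Proof of theorem~\ref{th:exist}(ii)]
Choose $v_0$ such that $G\geq F/2>0$ on $[v_0,\infty)$ and $\int_{v_0}^\infty\lambda/(F/2+J\lambda)\leq1/2$. Note that $\int^\infty1/F<\infty$, since $\lambda\geq\lambda(v_0)$ on $[v_0,\infty)$.

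Suppose that there is a solution from $x$. Let $(v,w)$ be the free trajectory from $x$ with its input, and let $S_t=e^{-\Lambda_t}$ be the probability that no spike has occurred. Then $r(t)\geq\lambda(v_t)S_t$, so $\dot v\geq F(v)/2+J\lambda(v)S$. In particular, $v$ increases to $+\infty$ at a finite time $t_\infty$. As $S\leq1$,
\[
-\dot S=\lambda(v)S\leq\frac{\lambda(v)S}{F(v)/2+J\lambda(v)S}\,\dot v\leq\frac{\lambda(v)}{F(v)/2+J\lambda(v)}\,\dot v .
\]
Hence $S\geq1/2$ on $[0,t_\infty)$. With probability at least $1/2$, $V$ is unbounded on $[0,t_\infty)$, and it is not c\`adl\`ag.
\end{proof}

\subsection{Regularity of the firing rate}

\begin{proposition}\label{prop:rate}
Grant assumptions~\ref{as:E} and~\ref{as:L}. Assume that $\lambda$ is $C^1$ and satisfies \eqref{eq:V1}, and that $\mu_0$ is admissible with $\mu_0(\lambda)<\infty$. Then the firing rate of every solution is locally bounded. Under assumption~\ref{as:V}, it is continuous.
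\end{proposition}

\begin{proof}
Fix a horizon $T$. For the free trajectory from $x$ at time $s$, let $p(s,x,t):=\lambda(v_t)e^{-\Lambda_t}\indic_{\{t<t_\infty\}}$. Decomposing according to the last spike,
\begin{equation}\label{eq:last}
r(t)=\E\,p(0,X_0,t)+\E\sum_{n\geq1}\indic_{\{T_n\leq t\}}\,p(T_n,X_{T_n},t).
\end{equation}
By \eqref{eq:V1} and assumption~\ref{as:L}, the function $q=(1+\lambda(v))e^{-\Lambda}$ satisfies
\[
\dot q\leq\big(\lambda'\Fs-\lambda^2+\lambda'\dot K\big)e^{-\Lambda}\leq C(1+\dot K)\,q .
\]
Thus $p(s,x,t)\leq(1+\lambda(x_1))e^{C(T+K_T)}$ for $t\leq T$, and $r\leq C(1+\mu_0(\lambda)+M^K_T)$ on $[0,T]$.

The input is then $\bar\kappa$-Lipschitz on $[0,T]$ for some $\bar\kappa$. Under assumption~\ref{as:V}, $\lambda(\infty)=\infty$, so $\lambda e^{-\Psi}\to0$ at $+\infty$ by \eqref{eq:V2}. By lemma~\ref{lem:flow}(ii), for every $L$,
\[
p(s,x,t)\leq\lambda(L)e^{-\Lambda_t}+e^{\Psi(x_1)}\sup_{[L,\infty)}\lambda e^{-\Psi}.
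\]
Hence $p(s,x,t)\to0$ as $t\uparrow t_\infty\leq T$, and $p$ is continuous in $t\in[s,T]$. Since $\P(T_n=t)=0$, dominated convergence in \eqref{eq:last} shows that $r$ is continuous.
\end{proof}

\section{Uniqueness without delay}\label{sec:uniq}

Let $D=0$. Let $X$ and $\tilde X$ be two solutions driven by the same $(X_0,\mathbf N)$, with inputs $K,\tilde K$ and firing rates $r,\tilde r$. We work on $[0,T]$, and the constants may depend on $T$ and on the two solutions. Set
\[
\Delta:=K-\tilde K,\qquad\delta(t):=\sup_{s\leq t}|\Delta_s|,\qquad V^\vee:=V\vee\tilde V,\qquad\lambda^\vee:=\lambda(V^\vee).
\]
We have to show that $\delta=0$.

\subsection{The coupling}

Let $\tau$ be the first time at which exactly one of the two neurons spikes. The spike counts agree before $\tau$. By the strong Markov property and lemma~\ref{lem:count}, the conditional expectation of the number of spikes in $[\tau,T]$ is bounded by a constant. Therefore \eqref{eq:FP} gives
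\begin{equation}\label{eq:dec}
\delta(t)\leq C\,\P(\tau\leq t)=C\,\E\int_0^{t\wedge\tau}|\lambda(V_s)-\lambda(\tilde V_s)|\,ds .
\end{equation}
Before $\tau$, we define
\[
a:=V-\tilde V,\qquad b:=W-\tilde W,\qquad g:=(|a-\Delta|-\delta)_+ .
\]
Between spikes, $\frac d{dt}(a-\Delta)=F(V)-F(\tilde V)-b$ and $\dot b=a-b$. When $g>0$, $a$ has the sign of $a-\Delta$. Since $F$ is convex and $\delta$ is absolutely continuous and non-decreasing, we obtain, almost everywhere,
\begin{equation}\label{eq:g}
|a|\leq g+2\delta,\qquad\dot g\leq F'(V^\vee)_+\,(g+2\delta)+|b|,\qquad\tfrac d{dt}|b|\leq g+2\delta .
\end{equation}
At a common spike, $a$ jumps to $0$, hence so does $g$, and $b$ does not change.

\subsection{Arbitrary initial laws}

\begin{proof}[Proof of theorem~\ref{th:uniq}(i)]
Existence follows from theorem~\ref{th:exist} and lemma~\ref{lem:impl}. Let $C_0\geq1$ be such that $F'\leq\lambda+C_0$. Set
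\[
\rho:=1+r+\tilde r\in L^1(0,T),\qquad A(t):=\int_0^t\rho\,\delta,\qquad\sigma:=C_0g+2(\lambda^\vee+C_0)\delta+|b| .
\]
By \eqref{eq:g}, $\dot g\leq\lambda^\vee g+\sigma$ and $\frac d{dt}|b|\leq\sigma$.

\textbf{Step 1.} Let $\tau_R:=\tau\wedge\inf\{t:g_t+|b_t|\geq R\}$. Every atom of $\mathbf N$ under the graph of $\lambda^\vee$, up to time $\tau$, is either a common spike or the time $\tau$. In both cases it sends $g_t\indic_{\{t<\tau_R\}}$ to $0$. For $z>0$, the compensation formula gives
\[
\E\big[(g_t\wedge z)\indic_{\{t<\tau_R\}}\big]\leq\E\int_0^{t\wedge\tau_R}\Big[\indic_{\{g\leq z\}}(\lambda^\vee g+\sigma)-\lambda^\vee(g\wedge z)\Big]ds .
\]
All terms are finite, because $\E\lambda^\vee\leq\rho$. The terms in $\lambda^\vee g$ cancel on $\{g\leq z\}$, so
\begin{equation}\label{eq:key}
\E\big[(g_t\wedge z)\indic_{\{t<\tau_R\}}\big]+z\,\E\int_0^{t\wedge\tau_R}\lambda^\vee\indic_{\{g>z\}}\,ds\leq\Sigma_R(t):=\E\int_0^{t\wedge\tau_R}\sigma\,ds .
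\end{equation}

\textbf{Step 2.} Taking $z=R$ gives $\E[g_t\indic_{\{t<\tau_R\}}]\leq\Sigma_R(t)$. We also have $\E[|b_t|\indic_{\{t<\tau_R\}}]\leq\Sigma_R(t)$. Hence
\[
\Sigma_R(t)\leq(C_0+1)\int_0^t\Sigma_R(s)\,ds+2C_0A(t),
\]
and $\Sigma_R\leq CA$ by Gronwall's lemma, uniformly in $R$. Letting $R\to\infty$ in \eqref{eq:key}, we find
\[
\E\int_0^{t\wedge\tau}\sigma\,ds\leq CA(t),\qquad\E\int_0^{t\wedge\tau}\lambda^\vee\indic_{\{g>z\}}\,ds\leq C\min\Big(1,\frac{A(t)}z\Big).
\]
Let $\omega(x):=x(1+\log_+(1/x))$, with $\omega(0)=0$. Integrating the second bound over $z\in(0,1)$ yields
\[
\E\int_0^{t\wedge\tau}\lambda^\vee(g\wedge1)\,ds\leq C\omega(A(t)).
\]

\textbf{Step 3.} By assumption~\ref{as:L} and the monotonicity of $\lambda$,
\[
|\lambda(V)-\lambda(\tilde V)|\leq C(1+\lambda^\vee)(|a|\wedge1)\leq C\big(\sigma+\lambda^\vee(g\wedge1)\big).
\]
Thus \eqref{eq:dec} gives $\delta\leq C\omega(A)$, that is, $\dot A\leq C\rho\,\omega(A)$ with $A(0)=0$. Since $\int_0^1dx/\omega(x)=\infty$, Osgood's lemma gives $A=0$, and so $\delta=0$.
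\end{proof}

\subsection{Initial potentials bounded from above}

\begin{proof}[Proof of theorem~\ref{th:uniq}(ii) and (iii)]
Item (iii) follows from theorem~\ref{th:exist}, proposition~\ref{prop:rate} and item (ii). To prove (ii), assume that $K$ and $\tilde K$ are $\bar\kappa$-Lipschitz on $[0,T]$, and let $L_0\geq\vr$ be an upper bound for $V_0$.

\textbf{Step 1.} Consider on $[0,T]$ a free trajectory which starts at a potential at most $L_0$, with a $\bar\kappa$-Lipschitz input. Let $L_1=L_0+\bar\kappa T+1$. Before the trajectory reaches $L_1$, there must be a time at which $v\in[L_0,L_1]$ and $F(v)-w+I>0$. Choose $L\geq\max(L_1,\max_{[L_0,L_1]}F+I)$ so large that $\Fs/2\leq G\leq\Fs$ and $F'\geq0$ on $[L,\infty)$. From that time on, $w\leq L$ until $v$ reaches $L$. By \eqref{eq:vu}, once $v$ has reached $L$, it increases at speed at least $G(v)$.

\textbf{Step 2.} Let $H(v):=\lambda(v\vee L)+\Fs(v\vee L)$. We claim that
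\begin{equation}\label{eq:H}
h(t):=1+\E[(\lambda H)(V_t)]+\E[(\lambda H)(\tilde V_t)]\quad\text{is integrable on }[0,T].
\end{equation}
By \eqref{eq:V1}, $(1/\lambda)'\geq-C/\Fs$ on $[L,\infty)$. As $\lambda(\infty)=\infty$, we get $1/\lambda(v)\leq C\int_v^\infty1/\Fs$, and so $\int^\infty1/\lambda<\infty$. By step 1, lemma~\ref{lem:flow}(ii) and \eqref{eq:V2}, the expected contribution of one free trajectory to $\int(\lambda H)(V_t)\indic_{\{V_t\geq L\}}dt$ is at most
\[
\int_L^\infty\lambda H\,e^{\Psi(L_0)-\Psi}\,\frac{2\,dv}{\Fs}\leq C\int_L^\infty\Big(\frac1{\Fs}+\frac1\lambda\Big)dv<\infty .
\]
The expected number of free trajectories is $1+M^K_T$, and $\lambda H$ is bounded on $(-\infty,L]$. The same holds for $\tilde V$, which proves \eqref{eq:H}.

\textbf{Step 3.} Assume that $\delta(t_0)=0$ for some $t_0<T$, so that $X=\tilde X$ on $[0,t_0]$. For $\theta\in[0,1]$, let $(v^\theta,w^\theta)$ be the free trajectory from $X_{t_0}$ at time $t_0$ with input $(1-\theta)K+\theta\tilde K$. Step 1 applies to it, as it continues a free trajectory started below $L_0$. Fix $\theta,\theta'$ and write $v^\vee=v^\theta\vee v^{\theta'}$. Since $F'=G'+1$ and $\int^\infty1/G<\infty$, step 1 gives
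\[
\int_{t_0}^tF'(v^\vee_s)_+\,ds\leq F'(L)T+\int_L^{v^\vee_t\vee L}\frac{F'}G\leq C+\log\Fs(v^\vee_t\vee L).
\]
The inequalities \eqref{eq:g} hold for this pair with $|\theta-\theta'|\delta$ in place of $\delta$. By Gronwall's lemma, as long as both trajectories exist,
\begin{equation}\label{eq:pair}
|v^\theta_t-v^{\theta'}_t|+|w^\theta_t-w^{\theta'}_t|\leq C\,|\theta-\theta'|\,\delta(t)\,\Fs(v^\vee_t\vee L).
\end{equation}
Let $\Theta(v):=\int_0^vdu/\Fs(u\vee L)$, and put $\Theta(v^\theta_t):=\Theta(\infty)<\infty$ if $v^\theta$ has exploded by time $t$. The map $\theta\mapsto\Theta(v_t^\theta)$ is continuous, because large potentials keep increasing. By \eqref{eq:pair}, it is locally $C\delta(t)$-Lipschitz wherever it is smaller than $\Theta(\infty)$. Hence $|\Theta(v^1_t)-\Theta(v^0_t)|\leq C\delta(t)$. By \eqref{eq:V1}, $\lambda'(v)\leq C\lambda(v\vee L)^2\,\Theta'(v)$ on $\R$. So, until the first spike of either neuron after $t_0$,
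\begin{equation}\label{eq:first}
|\lambda(V_t)-\lambda(\tilde V_t)|\leq C\delta(t)\big(1+(\lambda H)(V^\vee_t)\big).
\end{equation}

\textbf{Step 4.} Let $t>t_0$ satisfy $(B_{\vr+1}+\bar\kappa)(t-t_0)<1$. Suppose that the first spike after $t_0$ is a common spike, at a time $\zeta\leq t$. By lemma~\ref{lem:flow}(iii), both potentials then stay below $\vr+1$ until time $t$. In this region $F'$ is bounded from above, and $\lambda'$ is bounded by \eqref{eq:V1}. We have $g_\zeta=0$, and $|b_\zeta|\leq C\delta(t)H(V^\vee_{\zeta-})$ by \eqref{eq:pair}. Thus \eqref{eq:g} gives
\[
|\lambda(V_s)-\lambda(\tilde V_s)|\leq C\delta(t)H(V^\vee_{\zeta-}),\qquad\zeta\leq s<t\wedge\tau .
\]
By the compensation formula, the expectation of $H(V^\vee_{\zeta-})$ on this event is at most $\int_{t_0}^th$. Inserting this bound and \eqref{eq:first} in \eqref{eq:dec}, we obtain $\delta(t)\leq C\delta(t)\int_{t_0}^th$. By \eqref{eq:H}, $\delta$ vanishes on a right neighbourhood of $t_0$. Since $\delta$ is continuous and $\delta(0)=0$, it vanishes on $[0,T]$.
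\end{proof}

\section{Non-uniqueness without delay}\label{sec:nonuniq}

Both parts of theorem~\ref{th:nonuniq} come from the following criterion.

\begin{proposition}\label{prop:nonuniq}
Grant assumption~\ref{as:E} and \eqref{eq:left}, and let $D=0$. Assume that $\lambda$ equals a constant $\lambda_0$ on $(-\infty,\vr+1]$ and that $\liminf_{v\to\infty}(\lambda(v+1)-\lambda(v))>0$. Assume that there are $\theta\in(0,1)$, $\eps>0$ and $\alpha_n<\beta_n$ with $\alpha_n\to\infty$ such that, with $\gamma_n:=F'(\alpha_n)-1$ and for large $n$,
\[
F(\beta_n)\geq(1+2\eps)F(\alpha_n),\qquad\lambda(\beta_n)\leq\theta\gamma_n,\qquad\frac{\gamma_{n+1}}{\gamma_n}\to\infty,\qquad\log\gamma_n=O(n^2).
\]
Then there is a law $\mu_0$ on $[\vr,\infty)\times[0,\infty)$, with $\mu_0(\lambda)<\infty$, for which \eqref{eq:MKV} has two solutions with different inputs.
\end{proposition}

\begin{proof}
We work in a domain $\CP_m$, which contains this quadrant, and we write $B=B_{\vr+1}$. Decreasing $\beta_n$, we may assume that $F(\beta_n)=(1+2\eps)F(\alpha_n)$. Let $m_n:=\gamma_n^{-2}$ and $w_n^0:=(1+\eps)F(\alpha_n)$. Fix $T>0$ with $(1+\eps)e^{-T}>1$ and $(B+J\lambda_0)T\leq1/4$.

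All indices below satisfy $n\geq n_0$. We take $n_0$ so large that the hypotheses hold from $n_0$ on, that $\gamma_n\geq1$ and $\max(0,\vr)\leq\alpha_n<\beta_n\leq w_n^0$, and that
\[
\sum m_n\gamma_n\leq1,\qquad J\sum m_n\leq\tfrac14,\qquad\lambda(v+1)-\lambda(v)\geq c_1\ \text{ for }v\geq\inf_n\alpha_n,
\]
for some $c_1\in(0,1]$. We look for an initial law of the form
\[
\mu_0=\sum m_n\delta_{x_n}+\Big(1-\sum m_n\Big)\delta_{(\vr,0)},\qquad x_n\in[\alpha_n,\beta_n]\times\{w_n^0\}.
\]
Such a law satisfies $\mu_0(\lambda)\leq\lambda_0+1$.

\textbf{Step 1: a closed equation.} Let $K$ be a continuous input. Let $(v_n,w_n)$ be the free trajectory from $x_n+(K_0,0)$ at time $0$. Put $S_n(t):=\exp(-\int_0^t\lambda(v_n))$, with $S_n=0$ after an explosion. As long as $Bt+K_t<1$, lemma~\ref{lem:flow}(iii) shows that a neuron which starts from $(\vr,0)$, or which has already spiked, has rate $\lambda_0$. For such $t$,
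\begin{equation}\label{eq:closed}
M^K_t=\lambda_0t+\sum m_n\int_0^t(\lambda(v_n)-\lambda_0)S_n=\lambda_0t+\sum m_n\Big[1-S_n(t)-\lambda_0\int_0^tS_n\Big].
\end{equation}
Our choice of constants bounds $Bt$ plus $J$ times the right-hand side by $1/2$ on $[0,T]$.

\textbf{Step 2: the first solution.} We construct $x_n$ and a solution such that $v_n(t)\in[\alpha_n,\beta_n]$ for all $n$ and all $t\leq T$. Start from arbitrary continuous functions $v_n:[0,T]\to[\alpha_n,\beta_n]$. Define $S_n$ as above, and define $w_n$ and $\kappa$ by
\[
\dot w_n=v_n-w_n,\quad w_n(0)=w_n^0,\qquad\kappa:=J\Big(\lambda_0+\sum m_n(\lambda(v_n)-\lambda_0)S_n\Big).
\]
Then $e^{-T}w_n^0\leq w_n\leq w_n^0$. The series converges uniformly, and $0\leq\kappa\leq J(\lambda_0+1)$. Now solve, backwards in time,
\[
\tfrac d{dt}\hat v_n=F(\hat v_n)-w_n+I+\kappa,\qquad\hat v_n(T)=\alpha_n .
\]
At $\hat v_n=\beta_n$, the right-hand side is at least $\eps F(\alpha_n)+I$. At $\hat v_n=\alpha_n$, it is at most $(1-(1+\eps)e^{-T})F(\alpha_n)+I+J(\lambda_0+1)$. For $n_0$ large, the first bound is positive and the second one is negative. Hence $\hat v_n$ stays in $[\alpha_n,\beta_n]$ on $[0,T]$, and it is Lipschitz with a constant $\ell_n$ which depends only on $n$.

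The map $(v_n)\mapsto(\hat v_n)$ is continuous for the product topology. It preserves the product of the sets of $\ell_n$-Lipschitz functions with values in $[\alpha_n,\beta_n]$, which is convex and compact. The Schauder--Tychonoff theorem provides a fixed point. We set $x_n:=(v_n(0),w_n^0)$ and $K_t:=\int_0^t\kappa$. By step 1, $K=JM^K$ on $[0,T]$. We continue this solution beyond $T$ by applying theorem~\ref{th:exist} to the law of $X_T$. From now on, $\mu_0$, $K$ and $(v_n,w_n,S_n)$ are fixed.

\textbf{Step 3: perturbed solutions stay above it.} Let $\eta\in(0,1/4]$. Applying theorem~\ref{th:exist} to $\mu_0$ translated by $(\eta,0)$, we find an input $\tilde K$ with $\tilde K=\eta+JM^{\tilde K}$. By step 1 and continuity, $Bt+\tilde K_t\leq3/4$ on $[0,T]$, so \eqref{eq:closed} holds for $\tilde K$. With obvious notations, $\Delta:=\tilde K-K$ satisfies on $[0,T]$
\begin{equation}\label{eq:Delta}
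\Delta_t=\eta+J\sum m_n\Big[(S_n-\tilde S_n)(t)+\lambda_0\int_0^t(S_n-\tilde S_n)\Big].
\end{equation}
Fix $n$. Until $\tilde v_n$ explodes, let
\[
y:=\tilde v_n-v_n-\Delta,\qquad z:=y-(\tilde w_n-w_n),\qquad c:=G'(v_n)\geq\gamma_n .
\]
Then $y(0)=z(0)=0$. By \eqref{eq:vu} and the convexity of $G$,
\[
\dot z\geq c\,(y+\Delta),\qquad\dot y\geq c\,(y+\Delta)+z+\Delta .
\]
This linear system of inequalities is cooperative. As long as $\Delta\geq0$, we thus have $y,z\geq0$, so $\tilde v_n\geq v_n$ and $\tilde S_n\leq S_n$. By \eqref{eq:Delta}, $\Delta$ cannot reach $0$. Consequently, on $[0,T]$ and for every $n$,
\begin{equation}\label{eq:low}
\Delta\geq\eta+Jm_n(S_n-\tilde S_n)\geq\eta .
\end{equation}
Moreover $\dot y\geq\gamma_n(y+\Delta)$. With $Y(s):=\int_0^s\Delta$, this gives, for $s\leq t\leq T$ and before $\tilde v_n$ explodes,
\begin{equation}\label{eq:amp}
\tilde v_n(t)-v_n(t)\geq e^{\gamma_n(t-s)}Y(s).
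\end{equation}

\textbf{Step 4: amplification.} Fix $p\in(1,1/\theta)$ and let $s_n:=\sum_{k>n}(p^k+2)/\gamma_k$. Since $\gamma_{k+1}/\gamma_k\to\infty$, we have $s_n\to0$ and $\gamma_ns_n=o(p^n)$. We claim that there is $n_1$, independent of $\eta$, such that $s_{n_1}\leq T$ and
\begin{equation}\label{eq:ind}
Y(s_n)\geq e^{-p^n}\quad\Longrightarrow\quad Y(s_{n-1})\geq e^{-p^{n-1}}\qquad\text{for all }n>n_1 .
\end{equation}
Assume the left-hand inequality and let $t_n:=s_n+p^n/\gamma_n$, so that $s_{n-1}=t_n+2/\gamma_n$. By \eqref{eq:amp}, after time $t_n$, either $\tilde v_n\geq v_n+1$ or $\tilde v_n$ has exploded. For $t\in[t_n+1/\gamma_n,s_{n-1}]$, we deduce that $\tilde S_n(t)\leq e^{-c_1/\gamma_n}S_n(t)$. We also have $S_n(t)\geq e^{-\theta\gamma_ns_{n-1}}$, because $\lambda(v_n)\leq\theta\gamma_n$. Integrating \eqref{eq:low} over this interval, we get
\[
Y(s_{n-1})\geq\frac{Jc_1m_n}{2\gamma_n^2}\exp\big(-\theta(\gamma_ns_n+p^n+2)\big)=\exp\big(-\theta p^n-o(p^n)\big).
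\]
As $\theta p<1$, this proves \eqref{eq:ind}.

For a given $\eta$, we have $Y(s_n)\geq\eta s_n\geq\eta/\gamma_{n+1}\geq e^{-p^n}$ when $n$ is large. Descending from such an $n$, we obtain
\begin{equation}\label{eq:gap}
\int_0^{s_{n_1}}(\tilde K_t-K_t)\,dt\geq e^{-p^{n_1}}\qquad\text{for every }\eta\in(0,1/4].
\end{equation}

\textbf{Step 5: the second solution.} By lemma~\ref{lem:count}, the inputs $\tilde K$ are locally bounded, uniformly in $\eta$. Along a sequence $\eta\to0$, they converge to some $K^*\in\CK$. Lemmas~\ref{lem:count} and~\ref{lem:cont} and dominated convergence give $K^*=JM^{K^*}$. The bound \eqref{eq:gap} passes to the limit, so $K^*\neq K$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{th:nonuniq}]
\textbf{Item (i).} Assumption~\ref{as:L} holds because $F''/F'$ is bounded on $[v_1,\infty)$. Assumption~\ref{as:E} holds by lemma~\ref{lem:impl}. If $c\geq1$, then $F'\leq\lambda$ and theorem~\ref{th:uniq}(i) applies.

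Let $c<1$ and let $\eta>0$ be small. For the AdEx model, take $\alpha_n=n^2$ and $\beta_n=\alpha_n+\eta$. For the two polynomial models, take $\alpha_n=e^{n^2}$ and $\beta_n=(1+\eta)\alpha_n$. In each case, $F(\beta_n)/F(\alpha_n)$ has a limit larger than $1$, and $\lambda(\beta_n)/\gamma_n$ has a limit smaller than $1$. The other hypotheses of proposition~\ref{prop:nonuniq} are immediate.

\textbf{Item (ii).} Let $R:=4e^6$. Let $f_0$ be the convex function which equals $R^k$ at each $k\in\mathbb Z$ and is affine in between. Define $0<\alpha<\beta<1$ by $f_0(\alpha)=2$ and $f_0(\beta)=4$. Then
\[
f_0'(\alpha)=R-1,\qquad\int_\beta^\infty\frac1{f_0}\geq\frac{\log(R/4)}{R-1}=\frac6{f_0'(\alpha)} .
\]
Let $f(v):=(f_0*\varphi_\eta)(v)+\eta R^v$, where $\varphi_\eta$ is an even mollifier supported in $[-\eta,\eta]$. Let $U(v):=\int_v^\infty1/f$. The function $f$ is smooth and strictly convex, $f\geq f_0$ and $f(v+1)=Rf(v)$. For small $\eta$,
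\[
f(\beta)\geq\tfrac32f(\alpha),\qquad 3/U(\beta)\leq\tfrac23f'(\alpha).
\]
Set $F(v):=f(v)-4v$. Let $\lambda$ be $C^1$, positive and non-decreasing, constant on $(-\infty,\vr+1]$, and equal to $3/U$ for large $v$.

The function $F$ is strictly convex, grows exponentially and satisfies $\lim_{-\infty}F'=-4<-3$, as required in \cite{Vel}. For large $v$, we have $\lambda(v+1)=R\lambda(v)$ and $\lambda'=\lambda^2/(3f)$. Thus $\lambda'/\lambda$ is eventually periodic, which gives assumption~\ref{as:L}. Since $(F+\alpha')/f\to1$ for each $\alpha'\geq0$, we have for large $v$
\[
\lambda'(F+\alpha')\leq\lambda^2,\qquad\frac{\lambda}{F+\alpha'}\geq2\frac{\lambda'}\lambda .
\]
This gives \eqref{eq:V1}, \eqref{eq:V2} and $\int^\infty\lambda/F=\infty$.

Take $\alpha_n=\alpha+n^2$ and $\beta_n=\beta+n^2$. Then $\gamma_n=R^{n^2}f'(\alpha)-5$ and $\lambda(\beta_n)=3R^{n^2}/U(\beta)$ for large $n$. Proposition~\ref{prop:nonuniq} applies with $\theta=3/4$ and $\eps=1/5$. The law $\mu_0$ that it provides satisfies $\mu_0(\lambda)<\infty$. It is carried by $[\vr,\infty)\times[0,\infty)$, which lies above any sufficiently low separatrix of \cite{Vel}. Both firing rates are continuous by proposition~\ref{prop:rate}.
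\end{proof}

\section{Nonlinear invariant distributions}\label{sec:inv}

As in \cite{CTV,Vel}, we look for a constant current $\kappa$ and an invariant law $\pi$ of the linearised process with input $K_t=\kappa t$, such that $\kappa=J\pi(\lambda)$. For every $D$, this process started from $\pi$ is a stationary solution of \eqref{eq:MKV}. We do not need $\pi$ to be unique, or to depend continuously on $\kappa$.

\begin{proof}[Proof of theorem~\ref{th:inv}]
We work in a domain $\CP_m$. Let $\eps=1/(2J)$, let $C_\eps$ be given by lemma~\ref{lem:count}, and set $\bar\kappa:=2JC_\eps$. For $\kappa\in[0,\bar\kappa]$, let $(P^\kappa_t)$ be the semigroup of the linearised process. By lemma~\ref{lem:cont}, $P_t^\kappa\phi(x)$ is continuous in $(\kappa,x)$ for every bounded continuous $\phi$. Start the process from $(\vr,0)$, and let $\pi_t$ be the average of its laws over $[0,t]$, for $t\geq1$.

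\textbf{Step 1: uniform bounds.} By lemma~\ref{lem:count}, $\pi_t(\lambda)\leq\E Z/t+\bar\kappa/J$.

Let $L>\vr$. By lemma~\ref{lem:flow}(ii), the $n$-th free trajectory contributes at most $(e_n-\Psi(L))_+$ to $\int\lambda(V_s)\indic_{\{V_s>L\}}ds$. Since $e_n$ is independent of $T_{n-1}$,
\[
\pi_t(\lambda\indic_{\{v>L\}})\leq t^{-1}(1+M^K_t)\,e^{-\Psi(L)}\leq C_1e^{-\Psi(L)} .
\]

We now bound $w+m\geq0$. If $v\leq C(1+\lambda(v))$, take $\chi=0$. Otherwise $\int^\infty v/F<\infty$, and we take a bounded $C^1$ function $\chi$ with $-1/2\leq\chi'\leq0$ and $\chi'(v)=-2v/\Fs(v)$ for large $v$. In both cases, $v+\chi'\Fs\leq C(1+\lambda)$. Between spikes, we thus have
\[
\tfrac d{dt}\big(W+\chi(V)\big)\leq C(1+\lambda(V))-\tfrac12(W+m).
\]
The quantity $W+\chi(V)$ is bounded from below and has bounded jumps. Taking expectations, we get $\pi_t(w+m)\leq C(1+t+M_t^K)/t\leq C_2$.

\textbf{Step 2: fixed point.} Let $\mathcal C$ be the set of probability measures $\pi$ on $\CP_m$ such that
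\[
\pi(\lambda)\leq\bar\kappa/J,\qquad\pi(w+m)\leq C_2,\qquad\pi(\lambda\indic_{\{v>L\}})\leq C_1e^{-\Psi(L)}\ \text{ for all }L>\vr .
\]
This set is convex and closed. It is tight, because $v\geq-2m-w$ on $\CP_m$ and $\Psi(\infty)=\infty$. By the last condition, $\pi\mapsto\pi(\lambda)$ is continuous on $\mathcal C$.

Let $\Gamma(\kappa)$ be the convex set of invariant laws of $(P_t^\kappa)$ which belong to $\mathcal C$. By step 1, $(\pi_t)$ is tight and its limit points as $t\to\infty$ lie in $\mathcal C$. They are invariant by the Krylov--Bogoliubov argument, so $\Gamma(\kappa)$ is not empty. The graph of $\Gamma$ is compact, by the joint continuity of the semigroups. Consider the two sets
\[
\{\kappa:\ J\pi(\lambda)\geq\kappa\text{ for some }\pi\in\Gamma(\kappa)\},\qquad\{\kappa:\ J\pi(\lambda)\leq\kappa\text{ for some }\pi\in\Gamma(\kappa)\}.
\]
They are closed and cover $[0,\bar\kappa]$. The first one contains $0$ and the second one contains $\bar\kappa$. Hence they share a point $\kappa$. By convexity, some $\pi\in\Gamma(\kappa)$ satisfies $J\pi(\lambda)=\kappa$.
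\end{proof}

\section{Applications}\label{sec:app}

Consider the AdEx model with $\lambda(v)=ce^v$. The application in \cite{Vel} has $c\geq2$ and $D>0$. By theorem~\ref{th:exist}, solutions exist for all $c>0$ and $D\geq0$, and they are unique if $D>0$. By theorem~\ref{th:uniq}, they are also unique for $D=0$ if $c\geq1$. In all these cases of uniqueness, the network converges to the solution. Theorem~\ref{th:inv} gives a stationary solution for all $c$, $I$ and $J$. This includes the case where \eqref{eq:ode} has two equilibria, which is explored numerically in \cite{Vel}.

A formal It\^o computation in \cite{Vel}, for a scalar equation with $\lambda=F=\exp$ and $D=0$, suggests that the firing rate could blow up. This does not happen for the AdEx model with $c=1$. Indeed \eqref{eq:V1} holds, so the firing rate is locally bounded by proposition~\ref{prop:rate} whenever $\mu_0(\lambda)<\infty$.

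For the Izhikevich and quartic models, theorems~\ref{th:exist} and~\ref{th:chaos} apply to every rate function with $\int^\infty\lambda/F=\infty$. Uniqueness for $D=0$ holds, for instance, with $\lambda(v)=ce^v$ for any $c>0$. It also holds with $\lambda(v)=1+c(v_+)^{k-1}$ and $c\geq k$, where $k$ is the degree of $F$.

Some questions remain open for $D=0$. Our examples of non-uniqueness have unbounded support. We do not know whether uniqueness holds for compactly supported initial laws in the case $c<1$ of theorem~\ref{th:nonuniq}(i). Nor do we know whether assumption~\ref{as:L} can be removed from theorem~\ref{th:uniq}(i) and (iii).

\appendix
\section{Comparison of the assumptions}

\begin{lemma}\label{lem:impl}
Assumption~\ref{as:E} implies $\int^\infty\lambda/F=\infty$. It holds in each of the following cases:
\begin{enumerate}
\item $\lambda\geq cF'-C$ at $+\infty$ for some $c>0$, in particular under assumption~\ref{as:S};
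\item $\int^\infty\lambda/F=\infty$ and $F(v+1)\leq CF(v)$ for large $v$;
\item assumption~\ref{as:V} holds.
\end{enumerate}
\end{lemma}

\begin{proof}
The first statement is clear. In case (i), we have $F'\to\infty$ and $F(v)-F(0)\leq vF'(v)$. So $\lambda/F\geq c/(4v)$ for large $v$, and the integral diverges.

In cases (ii) and (iii), there is nothing to prove if $\lambda\leq F$ eventually. Otherwise, $\lambda(v)>F(v)$ for arbitrarily large $v$. In case (ii), $F/\lambda\leq C$ on $[v,v+1]$ for each such $v$. In case (iii), \eqref{eq:V1} gives $(F/\lambda)'\geq-C$ at $+\infty$, so $F/\lambda\leq1+C$ on $[v-1,v]$. In both cases, $\lambda/(F+\lambda)$ is bounded away from $0$ on infinitely many disjoint intervals of length $1$.
\end{proof}

\begin{thebibliography}{DGLP15}

\bibitem[ACV19]{ACV} B.~Aymard, F.~Campillo and R.~Veltz, \emph{Mean-field limit of interacting 2D nonlinear stochastic spiking neurons}, arXiv:1906.10232 (2019).

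\bibitem[BG05]{BG} R.~Brette and W.~Gerstner, \emph{Adaptive exponential integrate-and-fire model as an effective description of neuronal activity}, J. Neurophysiol. 94 (2005).

\bibitem[CCP11]{CCP} M.~J. C\'aceres, J.~A. Carrillo and B.~Perthame, \emph{Analysis of nonlinear noisy integrate \& fire neuron models: blow-up and steady states}, J. Math. Neurosci. 1 (2011).

\bibitem[CLS26]{CLS} Q.~Cormier, E.~L\"ocherbach and V.~Schmutz, \emph{On large networks of integrate-and-fire neurons with short-term synaptic plasticity}, arXiv:2607.16017 (2026).

\bibitem[CTV20]{CTV} Q.~Cormier, E.~Tanr\'e and R.~Veltz, \emph{Long time behavior of a mean-field model of interacting neurons}, Stochastic Process. Appl. 130 (2020).

\bibitem[DGLP15]{DGLP} A.~De Masi, A.~Galves, E.~L\"ocherbach and E.~Presutti, \emph{Hydrodynamic limit for interacting neurons}, J. Stat. Phys. 158 (2015).

\bibitem[DIRT15]{DIRT} F.~Delarue, J.~Inglis, S.~Rubenthaler and E.~Tanr\'e, \emph{Particle systems with a singular mean-field self-excitation. Application to neuronal networks}, Stochastic Process. Appl. 125 (2015).

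\bibitem[Ern21]{Ern} X.~Erny, \emph{Well-posedness and propagation of chaos for McKean--Vlasov equations with jumps and locally Lipschitz coefficients}, arXiv:2102.06472 (2021).

\bibitem[FL16]{FL} N.~Fournier and E.~L\"ocherbach, \emph{On a toy model of interacting neurons}, Ann. Inst. H. Poincar\'e Probab. Statist. 52 (2016).

\bibitem[Izh07]{Izh} E.~M. Izhikevich, \emph{Dynamical Systems in Neuroscience}, MIT Press, 2007.

\bibitem[PRS26]{PRS} B.~Perthame, C.~Rieutord and D.~Salort, \emph{On the Integrate-and-Fire model with superlinear drift}, arXiv:2610.41497 (2026).

\bibitem[RT16]{RT} P.~Robert and J.~Touboul, \emph{On the dynamics of random neuronal networks}, J. Stat. Phys. 165 (2016).

\bibitem[Tan84]{Tan} H.~Tanaka, \emph{Limit theorems for certain diffusion processes with interaction}, in Stochastic Analysis (Katata/Kyoto, 1982), North-Holland, 1984.

\bibitem[TB09]{TB} J.~Touboul and R.~Brette, \emph{Spiking dynamics of bidimensional integrate-and-fire neurons}, SIAM J. Appl. Dyn. Syst. 8 (2009).

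\bibitem[Vel25]{Vel} R.~Veltz, \emph{Analysis of a mean-field limit of interacting two-dimensional nonlinear integrate-and-fire neurons}, arXiv:2508.19134 (2025).

\end{thebibliography}

\end{document}
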